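\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Center of the Goldman algebra]{A matrix computation of the center of the Goldman algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the center of the Goldman Lie algebra of an oriented hyperbolic surface of finite type is spanned by the constant loop and the loops winding around a single boundary component or puncture. The main step compares two entries of an equation between $2\times2$ matrices. One argument covers all such surfaces, including the pair of pants.
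\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected oriented surface. If two oriented closed curves $\alpha$ and $\beta$ in $F$ meet only in transverse double points, their Goldman bracket is
\[
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\epsilon(p)\,\la\alpha*_p\beta\ra .
\]
Here $\epsilon(p)=\pm1$ is the sign of the crossing, $\alpha*_p\beta$ is the product of the two loops based at $p$, and $\la\,\cdot\,\ra$ denotes the free homotopy class. By a theorem of Goldman \cite{Gol}, the sum depends only on the classes of $\alpha$ and $\beta$, and it makes the free $\Z$-module on these classes into a Lie algebra $\LL(F)$.

Call a class \emph{peripheral} if it winds some number of times around a single boundary component or puncture. We give a new proof of the following two theorems.

\begin{thmone}
For a closed hyperbolic surface $F$, the center of $\LL(F)$ is spanned by the class of the constant loop.
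\end{thmone}

\begin{thmtwo}
For a hyperbolic surface $F$ of finite type with geodesic boundary or punctures, the center of $\LL(F)$ is spanned by the class of the constant loop and the peripheral classes.
\end{thmtwo}

Theorem 1 was conjectured by Chas and Sullivan, and Etingof \cite{E} proved it using moduli spaces of flat $GL_N(\mathbb{C})$-bundles. Kabiraj \cite{K} approached both theorems through the quasi-geodesic estimates of Chas and Gadgil \cite{CG}. His argument tests a central element against simple closed geodesics, so it does not apply to a pair of pants. Wakuda \cite{W} settled that case by analyzing the relative positions of two piecewise geodesic ``zigzag'' curves. For the Lie algebra of unoriented curves, Chas and Kabiraj \cite{CK} found the center by combining zigzag curves with a length formula and twist deformations.

The plan of bracketing with a high power of a curve, and showing that equal terms have equal coefficients, is taken from \cite{CG} and \cite{K}. The use of a test curve that need not be simple appears in \cite{W}. Our main lemma is a version, for arbitrary closed geodesics, of the non-cancellation lemma of \cite{K}. Related conjugacy statements for torsion-free hyperbolic groups are due to Bogopolski and Ventura \cite[Section 4]{BV}. The contribution here is the proof of the lemma, which needs no quasi-geodesics, zigzag curves, deformations of the metric or division into cases. Apart from Goldman's theorem, we rely only on the textbook facts stated in Section \ref{sec:basics}.

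\vspace{3mm}
\noindent\textbf{Idea of the proof:} Represent the test curve by a diagonal matrix $a$. Up to its coefficient, a term of the bracket with $a^{2n}$ is the conjugacy class of a matrix $a^nba^n$. Writing it in this symmetric form is the point: one diagonal entry grows like a large parameter $t$, while the off-diagonal entries do not depend on $n$. If two such matrices are conjugate, they are conjugate by an element $g$ of size $O(t^{1/2})$. The conjugacy equation then makes the off-diagonal entries of $g$ of size $O(t^{-1/2})$, and discreteness forces them to vanish. So the two terms come from the same curve and have the same sign.

\vspace{3mm}
\noindent\textbf{Organization of the paper:} Section \ref{sec:basics} fixes notation and records two standard lemmas. Section \ref{sec:terms} writes the bracket in terms of the fundamental group. Section \ref{sec:main} contains the main lemma, and Section \ref{sec:center} deduces both theorems.

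\section{Background on hyperbolic surfaces}\label{sec:basics}

From now on $F$ is an oriented surface of finite type and negative Euler characteristic, with a complete hyperbolic metric of finite area and (possibly empty) geodesic boundary. Its fundamental group is a non-elementary discrete subgroup $G\subset PSL_2(\R)$ acting on the upper half-plane $\HH$. Free homotopy classes of oriented closed curves are the conjugacy classes $\la g\ra$ of $G$. A class that is neither constant nor peripheral consists of hyperbolic elements.

We write elements of $G$ as matrices of determinant one. By discreteness, only finitely many of them have all entries below a given bound. For hyperbolic $g$, let $A_g$ be its directed axis and $\tau_g$ its translation length. Two geodesics \emph{cross} if they meet transversally. We use the following facts, for which see \cite[Chapters 4, 5, 7 and 8]{B}.

\begin{enumerate}
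\item[(F1)] If $\|g\|^2$ is the sum of the squares of the entries of $g$, then $\|g\|^2=2\cosh d(i,gi)$. If $g$ is hyperbolic, then $|\tr g|=2\cosh(\tau_g/2)$.
\item[(F2)] The universal cover $\widetilde F\subset\HH$ is the convex hull of the limit set of $G$.
\item[(F3)] If two disjoint open subsets of $\partial\HH$ both meet the limit set, then some hyperbolic element of $G$ has a fixed point in each.
\end{enumerate}

\begin{lemma}\label{lem:cross}
If $\la b\ra$ is neither constant nor peripheral, then $A_b$ crosses the axis of some hyperbolic $a\in G$.
\end{lemma}

\begin{proof}
Since $\la b\ra$ is not peripheral, $A_b$ is not a boundary line of $\widetilde F$. By (F2), both open arcs of $\partial\HH$ cut out by $A_b$ meet the limit set. Apply (F3) to these arcs.
\end{proof}

Fix a hyperbolic element $a\in G$. After conjugating $G$ in $PSL_2(\R)$, we may assume that
\begin{equation}\label{eq:a}
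a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad\lambda>1,
\end{equation}
so that $A_a$ is the imaginary axis. The finite fixed points of a matrix $b=(b_{jk})$ are the roots of $b_{21}\zeta^2+(b_{22}-b_{11})\zeta-b_{12}$. Looking at the product of the roots, we obtain one more fact.

\begin{enumerate}
\item[(F4)] The element $b$ is hyperbolic with axis crossing $A_a$ if and only if $b_{12}b_{21}>0$. The crossing point is then $i\sqrt{b_{12}/b_{21}}$.
\end{enumerate}

In this case $b_{11}b_{22}=1+b_{12}b_{21}>0$, and we choose the sign of the matrix so that $b_{11},b_{22}>0$. We denote by $\epsilon(b)$ the sign of the crossing of $A_a$ with $A_b$.

\begin{lemma}\label{lem:gap}
There is $\delta>0$ such that every $g=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)\in G$ with $|y|,|z|<\delta$ is diagonal.
\end{lemma}

\begin{proof}
Suppose $|y|,|z|\le1/2$. Then $xw=1+yz\in[3/4,5/4]$. Choose $k\in\Z$ with $1\le\lambda^{2k}|x|<\lambda^2$. The entries of
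\[
a^kga^k=\begin{pmatrix}\lambda^{2k}x&y\\z&\lambda^{-2k}w\end{pmatrix}\in G
\]
are at most $\max(\lambda^2,5/4)$ in absolute value. By discreteness, only finitely many pairs $(y,z)$ can occur. So a sufficiently small pair is $(0,0)$.
\end{proof}

\section{Terms of the bracket}\label{sec:terms}

The following description of the bracket is standard; compare \cite{CG,K}.

\begin{lemma}\label{lem:terms}
Let $\beta$ be a conjugacy class of hyperbolic elements of $G$. There is a finite list $b_1,\dots,b_r$ of elements of $\beta$, with axes crossing $A_a$, such that
\[
[\la a^m\ra,\beta]=m\sum_{j=1}^r\epsilon(b_j)\,\la a^mb_j\ra\qquad\text{for all }m\ge1.
\]
The list is nonempty if the axis of some element of $\beta$ crosses $A_a$.
\end{lemma}

\begin{proof}
Represent $\la a\ra$ and $\beta$ by closed geodesics $\alpha,\gamma\colon S^1\to F$. A \emph{crossing} is a pair of parameters at which $\alpha$ and $\gamma$ meet transversally. There are finitely many crossings, and there is at least one if a lift of $\gamma$ crosses $A_a$.

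Lift the $j$th crossing to a point of $A_a$. The corresponding lift of $\gamma$ through that point is the axis of an element $b_j\in\beta$. With this base point, the loops $\alpha$ and $\gamma$ represent $a$ and $b_j$.

If $\alpha$ and $\gamma$ have the same image, push $\alpha$ slightly to one side, which separates the parallel strands and preserves the crossings. After a further small perturbation, $\alpha^m$ and $\gamma$ meet only in transverse double points, exactly $m$ for each crossing. Those belonging to the $j$th crossing have sign $\epsilon(b_j)$ and loop product $\la a^mb_j\ra$.
\end{proof}

\section{The non-cancellation lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Let $b,c\in G$ be hyperbolic elements whose axes cross $A_a$. For all sufficiently large $n$,
\[
\la a^{2n}b\ra=\la a^{2n}c\ra\qquad\text{implies}\qquad\la b\ra=\la c\ra\ \text{ and }\ \epsilon(b)=\epsilon(c).
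\]
\end{lemma}

\begin{proof}
Put $t=\lambda^{2n}$. The constants implied by $O(\cdot)$ below depend only on $b$ and $c$. The elements $a^{2n}b$ and $a^{2n}c$ are conjugate, respectively, to
\[
u=a^nba^n=\begin{pmatrix}tb_{11}&b_{12}\\b_{21}&t^{-1}b_{22}\end{pmatrix},
\qquad
v=a^nca^n=\begin{pmatrix}tc_{11}&c_{12}\\c_{21}&t^{-1}c_{22}\end{pmatrix}.
\]
Suppose that $gug^{-1}=v$ with $g=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)\in G$. Since $u$ and $v$ have positive trace, this holds as an equation of matrices, not just up to sign.

By (F4), $u$ and $v$ are hyperbolic, and their axes pass through the points $P=i\sqrt{b_{12}/b_{21}}$ and $Q=i\sqrt{c_{12}/c_{21}}$ respectively. These points do not depend on $n$. Both $gP$ and $Q$ lie on $A_v$, so on replacing $g$ by a suitable $v^kg$ we may assume that $d(Q,gP)\le\tau_v/2$. With $D=d(i,Q)+d(P,i)$, the triangle inequality and (F1) give
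\[
\|g\|^2=2\cosh d(i,gi)\le2\cosh(D+\tau_v/2)\le e^D\tr v=O(t).
\]
Thus $x,y,z,w$ are all $O(t^{1/2})$.

Now compare the off-diagonal entries in $gu=vg$:
\begin{align*}
t\,c_{11}\,y&=b_{12}\,x+t^{-1}b_{22}\,y-c_{12}\,w,\\
t\,b_{11}\,z&=c_{21}\,x+t^{-1}c_{22}\,z-b_{21}\,w.
\end{align*}
The right-hand sides are $O(t^{1/2})$ and $b_{11},c_{11}>0$. Hence $y$ and $z$ are $O(t^{-1/2})$. By Lemma \ref{lem:gap}, $g$ is diagonal once $n$ is large.

Then $g$ commutes with $a$, so $gug^{-1}=v$ reduces to $gbg^{-1}=c$. Moreover, $g$ preserves the directed line $A_a$ and the orientation of $\HH$, and it carries $A_b$ to $A_c$. Therefore $\epsilon(b)=\epsilon(c)$.
\end{proof}

\section{The center}\label{sec:center}

\begin{proof}[Proof of Theorems 1 and 2]
A constant or peripheral loop can be made disjoint from any given closed curve by homotopies, so its class is central. Subtracting such classes from a central element, we are left to show that a nonzero element
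\[
\xi=\sum_\beta\xi_\beta\,\beta\in\LL(F)
\]
involving no constant or peripheral class is not central.

By Lemma \ref{lem:cross}, there is a hyperbolic $a\in G$ whose axis crosses the axis of an element of some class occurring in $\xi$. Normalize $a$ as in \eqref{eq:a}. Apply Lemma \ref{lem:terms} to each class occurring in $\xi$, and join the resulting lists into one list $b_1,\dots,b_r$. Then $r\ge1$ and, for all $n\ge1$,
\[
[\la a^{2n}\ra,\xi]=2n\sum_{j=1}^r\xi_{\la b_j\ra}\,\epsilon(b_j)\,\la a^{2n}b_j\ra .
\]
Take $n$ large enough for Lemma \ref{lem:main} to apply to each of the pairs $(b_1,b_j)$. Every $j$ with $\la a^{2n}b_j\ra=\la a^{2n}b_1\ra$ then satisfies $\la b_j\ra=\la b_1\ra$ and $\epsilon(b_j)=\epsilon(b_1)$. So the coefficient of $\la a^{2n}b_1\ra$ in the bracket is a positive multiple of $\xi_{\la b_1\ra}\epsilon(b_1)$, which is nonzero. Hence $\xi$ is not central.

This proves Theorem 2. It also proves Theorem 1, because a closed surface has no peripheral classes.
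\end{proof}

\end{document}
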